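\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\hh{\mathbf{h}}
\def\GG{\mathcal{G}}
\def\St{\mathcal{S}}

\begin{document}

\title{An Asymptotic Formula for the List-Decoding Size of Reed-Muller Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the codewords of a binary Reed-Muller code of fixed degree that can lie in one Hamming ball. Kaufman and Lovett, and Kaufman, Lovett and Porat, found the {\em logarithm} of this number up to a constant factor. We find the number itself up to a constant factor, at every fixed radius below $1/2$, and up to a factor $1+o(1)$ at all but countably many radii. For the accumulative weight distribution we obtain a $1+o(1)$ formula at every fixed radius. The ratio of the two quantities tends to an integer, which is a list-decoding size below the minimum distance. We also describe almost all codewords in a largest list. Our formula for the exponent remains valid, with a quadratic error term, at exponentially small distances from the radii where it jumps.
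\end{abstract}

\section{Introduction}

A list decoder is given a word and a radius, and has to output every codeword in the corresponding ball. The size of the largest such list limits what any decoder can do. For Reed-Muller codes it also governs the complexity of the problem, since Gopalan, Klivans and Zuckerman~\cite{GKZ} gave a decoder whose running time is polynomial in this size and in the block length.

The code $RM(n,d)$ consists of the polynomials $p:\F_2^n\to\F_2$ of degree at most $d$. We regard $d\ge2$ as fixed and $n$ as large. Let $\mu$ be the uniform measure, and put $wt(f)=\mu\{f=1\}$ and $dist(f,g)=wt(f+g)$. The minimum distance of the code is $2^{-d}$. Logarithms are to base $2$.

\begin{dfn}[List-decoding size and accumulative weight distribution]
For $f:\F_2^n\to\F_2$ let $B(f,\alpha)=\{p\in RM(n,d): dist(p,f)\le\alpha\}$. Put
$$L(\alpha)=L_{n,d}(\alpha)=\max_f|B(f,\alpha)|,\qquad A(\alpha)=|B(0,\alpha)|.$$
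\end{dfn}

Below the minimum distance the list-decoding size is bounded~\cite{GKZ}. Thus
$$\Lambda(\delta)=\sup_n L_{n,d}(\delta)\qquad(0\le\delta<2^{-d})$$
is a nondecreasing integer-valued function. It equals $1$ for $\delta<2^{-d-1}$. Larger radii were treated by Kaufman and Lovett.

\begin{thm}[\cite{KL}]\label{thm:KL}
Let $1\le\ell\le d-1$ and $\epsilon>0$ be fixed. If $2^{\ell-d-1}\le\alpha\le2^{\ell-d}-\epsilon$, then $L(\alpha)$ and $A(\alpha)$ are $2^{\Theta(n^\ell)}$.
\end{thm}

Kaufman, Lovett and Porat~\cite{KLP} improved the upper bound on the exponent from $O(n^\ell/\epsilon^2)$ to $O(n^\ell\log(1/\epsilon))$. Bhowmick and Lovett~\cite{BL} extended the bound $2^{O(n^\ell)}$ to prime fields.

\subsection{Weight distribution of Reed-Muller codes}

Exact counts are classical for $d=2$~\cite{SB} and for weights below $2.5$ times the minimum distance~\cite{KT,KTA}. The general question is Research Problem (15.1) in~\cite{MS}. Abbe, Shpilka and Wigderson~\cite{ASW} and Sberlo and Shpilka~\cite{SS} sharpened the method of~\cite{KLP} and made it work for growing degrees. Ben-Eliezer, Hod and Lovett~\cite{BHL} treated weights exponentially close to $1/2$, and Samorodnitsky~\cite{Sam} treated codes of constant rate. For fixed $d$ and a general fixed $\alpha$, these works leave a constant factor in the exponent undetermined.

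\subsection{Our Results}

The answer is read off the binary digits of $2\alpha$.

\begin{dfn}[Levels and the exponent]
For $0\le\alpha<1/2$ write $2\alpha=\sum_{i\ge1}b_i2^{-i}$, with infinitely many zero digits. The {\em level} of position $i$ is $\ell_i=d-1-|\{j<i:b_j=0\}|$. Let
$$I=\{i:b_i=1,\ \ell_i\ge1\},\qquad r=|I|,\qquad M=\max(I\cup\{0\}),$$
and let $m(\alpha)$ be the position of the $d$-th zero digit. Put
$$\Phi(\alpha)=\Phi_{n,d}(\alpha)=Mn+\sum_{i\in I}\binom{n-i}{\le\ell_i}.$$
\end{dfn}

\begin{thm}[First main theorem - order of magnitude]\label{thm:first}
For every $d\ge2$ there is $c>0$ such that, whenever $m(\alpha)\le cn$,
$$\Phi(\alpha)-O_d(m(\alpha)^2)\le\log A(\alpha)\le\log L(\alpha)\le\Phi(\alpha)+O_d(m(\alpha)^2).$$
In particular, $A(\alpha)$ and $L(\alpha)$ are both $\Theta(2^{\Phi(\alpha)})$ for every fixed $\alpha<1/2$.
\end{thm}

For instance, let $1\le k\le d-1$ and $1\le t\le cn-d$. Then
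$$\log L\big(2^{-k}(1-2^{-t})\big)=\binom{n-k+1}{\le d-k+1}-\binom{n-k-t+1}{\le d-k+1}+(k+t-1)n+O_d(t^2).$$
This gives the dependence on $\epsilon$ in Theorem~\ref{thm:KL} with the sharp constant, down to exponentially small $\epsilon$.

Our second theorem identifies the constant factor and the codewords that are being counted. Put
$$\alpha_0=\frac12\sum_{i\in I}2^{-i},\qquad \delta=\frac{\alpha-\alpha_0}{1-2\alpha_0}.$$
The $(d-1)$-th zero digit is at position $d-1+r$, so $0\le\alpha-\alpha_0<2^{-d-r}$. Since $1-2\alpha_0\ge2^{-r}$, we have $0\le\delta<2^{-d}$.

\begin{dfn}[Standard codewords]
For $i\in I$ let $\pi_i=x_i\prod_{j<i,\,b_j=0}x_j$, a monomial of degree $d-\ell_i$. Let
$$U=\Big\{\sum_{i\in I}\pi_i\,g_i(x_{i+1},\dots,x_n):\ \deg g_i\le\ell_i\Big\}.$$
A codeword is {\em standard} if an invertible affine change of variables takes it into $U$. The set of standard codewords is denoted by $\St$.
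\end{dfn}

Let $I_1=\{i\in I:\ell_i=1\}$. Define $\psi:\F_2^M\times\F_2^{I_1}\to\{0,\frac12,1\}$ as follows. If $\pi_i(x)=1$ for some $i\in I\setminus I_1$, then $\psi(x,y)=\frac12$. Otherwise $\psi(x,y)=\sum_{i\in I_1}\pi_i(x)y_i \bmod 2$. Let $\Gamma$ be the group of affine bijections that preserve $\psi$, and put
$$\gamma=2^{M+\sum_{i\in I_1}i}/|\Gamma|.$$
This rational number does not depend on $n$.

\begin{thm}[Second main theorem - asymptotic formula]\label{thm:second}
Fix $d\ge2$ and $2^{-d}\le\alpha<1/2$, and let $n\to\infty$.
\begin{enumerate}[(a)]
\item Almost all codewords of weight at most $\alpha$ are standard. If $\alpha>\alpha_0$, then
$$A(\alpha)=(1+o(1))\,\gamma\,2^{\Phi(\alpha)}.$$
If $\alpha=\alpha_0$, the right side is to be multiplied by $\P_{u\in U}[wt(u)\le\alpha]$, which is at least $2^{-r}$.
\item Fix $\delta'>\delta$. Uniformly in $f$, all but $o(2^{\Phi(\alpha)})$ members of $B(f,\alpha)$ lie in $B(f,\delta')+\St$.
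\item If $\Lambda$ is continuous at $\delta$, then
$$L(\alpha)=(1+o(1))\,\Lambda(\delta)\,A(\alpha).$$
In particular $L(\alpha)\sim A(\alpha)$ if $\delta<2^{-d-1}$. If $\Lambda$ jumps at $\delta$, all limit points of $L(\alpha)/A(\alpha)$ lie between its two one-sided limits.
\end{enumerate}
\end{thm}

As an example take $d=3$ and $\alpha=1/3$. Then $I=\{1,3\}$, $\delta=1/18$ and $|\Gamma|=1344$, so
$$L(1/3)\sim A(1/3)\sim\tfrac1{42}\,2^{n(n+7)/2}.$$

\subsection{Techniques}

As in~\cite{KL,KLP}, and following Bogdanov and Viola~\cite{BV}, we recover a codeword from a few of its derivatives. The new step is to choose directions in which the derivative itself belongs to a short list. We show that such directions exist unless the errors $p+f$ are dense on some hyperplane (Lemma~\ref{lem:main}).

It follows that, for a typical codeword in a largest list of radius $\alpha\in[2^{-k-1},2^{-k})$, the errors fill about half of an affine subspace of codimension $k$. We delete this subspace and list-decode the punctured code (Lemma~\ref{lem:punct}). This removes the first nonzero digit of $2\alpha$ and loses only a constant factor, so we can iterate. To get the asymptotic formula we then glue local decodings into a codeword near $f$, using ideas from~\cite{GKZ,BKSSZ}.

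The subcodes $U$ are not new. They are extremal in Wei's theorem on generalized Hamming weights~\cite{Wei}, and codewords of this kind underlie the lower bounds in~\cite{KL,KLP,SS}.

\subsection{Radii very close to $1/2$}

For $d\ge3$, Theorem~\ref{thm:first} is false with $c=1/2$, so a linear restriction on $m(\alpha)$ is necessary. We do not determine the best $c$, or the exponent beyond it. Appendix~\ref{sec:app} gives the counterexample and a conjecture.

\subsection{Organization}

Section~\ref{sec:order} proves Theorem~\ref{thm:first}. Section~\ref{sec:weight} treats the weight distribution and proves Theorem~\ref{thm:second}(a). Section~\ref{sec:list} treats arbitrary centers and proves parts (b) and (c).

\section{The order of magnitude}\label{sec:order}

A {\em flat} is an affine subspace, and a {\em hyperplane} is a flat of codimension one. We write $wt_X(e)$ for the fraction of points of $X$ at which $e=1$. When a center $f$ is given, the {\em errors} of $p$ are the points where $p\ne f$.

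A codeword that vanishes outside $\{x_1=\dots=x_j=1\}$ equals $x_1\cdots x_jg$ with $\deg g\le d-j$. Hence, once a codeword is fixed outside a flat of codimension $j$, its restriction to that flat ranges over a coset of $RM(n-j,d-j)$. Bounds on lists apply to cosets by shifting the center.

The set $\Sigma=\{x:\pi_i(x)=1\mbox{ for some }i\in I\}$ is the disjoint union of the flats
$$\Sigma_i=\{x:\ x_i=1,\ x_j=1-b_j\mbox{ for all }j<i\}\qquad(i\in I).$$
So $\mu(\Sigma)=2\alpha_0$. On $\Sigma_i$ we have $\pi_i=1$, and $\pi_j=0$ for $j<i$. Therefore a member of $U$ determines its $g_i$, from the last to the first, and $\dim U=\Phi(\alpha)-Mn$.

\begin{thm}[Upper bound]\label{thm:upper}
For every $d\ge2$ there is $C''$ such that the following holds. If $m\ge d+4$, $n\ge C''m$ and $\alpha\in2^{-m}\Z\cap[0,1/2)$, then $\log L(\alpha)\le\Phi(\alpha)+C''m^2$.
\end{thm}

\begin{lemma}[Lower bound]\label{lem:lower}
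If $n\ge M+dr$, then $\log A(\alpha)\ge\Phi(\alpha)-M(M+dr)-r^2-r$.
\end{lemma}

These two statements give Theorem~\ref{thm:first}. For the upper bound, change the $d$-th zero digit of $2\alpha$ to $1$ and all later digits to $0$. This increases $\alpha$ and preserves $\Phi$. Now use $m=m(\alpha)+4$.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Assume $r\ge1$. Split the variables as $(x,w,z)$, with $M$ variables in $x$ and $dr$ in $w$. Choose distinct monomials $w^{(i)}$ in $w$ of degree $\ell_i$, for $i\in I$. Consider those $u\in U$ in which, for all $i,j\in I$, the coefficient of $w^{(i)}$ in $g_j$ is $1$ if $i=j$ and $0$ otherwise. There are at least $2^{-r^2}|U|$ of them. Adding random constants to the $g_i$ preserves this condition and makes the expected weight $\mu(\Sigma)/2=\alpha_0$. So at least $2^{-r^2-r}|U|$ of them have weight at most $\alpha_0$.

For each such $u$ and each linear map $T$ from the $z$-space to the $x$-space, form the codeword $u(x+Tz,w,z)$. It remains to see that these codewords are distinct. View $\Sigma$ as a subset of $\F_2^M$. If $x\in\Sigma_i$, then $u(x,\cdot,z)$ contains the monomial $w^{(i)}$, since only $g_i$ and later $g_j$ contribute and their degrees are at most $\ell_i$. If $x\notin\Sigma$, then $u(x,\cdot,z)=0$. So the codeword determines $\Sigma+Tz$ for every $z$. Since $|\Sigma|$ is odd, no nonzero translation preserves $\Sigma$. Hence the codeword determines $T$, and then $u$.
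\end{proof}

The upper bound rests on three lemmas. The first is due to~\cite{GKZ,KLP}. We include its short proof because we reuse the argument.

\begin{lemma}[Coarse bound]\label{lem:coarse}
For $1\le k\le d$ and $0<\beta\le1$ we have $\log L_{n,d}(2^{-k}(1-\beta))=O_d(\log(2/\beta)\,n^{d-k})$.
\end{lemma}

The second says that we gain a factor of $n$ in the exponent if the errors are not dense on any hyperplane.

\begin{lemma}[Main technical lemma]\label{lem:main}
Let $1\le k\le d-1$ and $0<\epsilon,\beta\le1$. Let $\mathcal P$ be the set of $p\in B(f,2^{-k}(1-\epsilon))$ such that $wt_H(p+f)\le2^{-k}(1-\beta)$ for every hyperplane $H$. Then
$$\log|\mathcal P|\le O_d\big(\log(2/\epsilon)\log(2/\beta)\,n^{d-k-1}\big).$$
\end{lemma}

To state the third we set up the induction. Denote the degree in Theorem~\ref{thm:upper} by $d_0$, and let $d$ range over $2,\dots,d_0$. Implied constants depend only on $d_0$. We choose $C$ large in terms of $d_0$, and then $C'$ large in terms of $C$. All dimensions will be at least $C'm$.

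Let $\GG=2^{-m}\Z\cap[0,1/2)$. If $\alpha\in\GG$ and $\alpha\ge2^{-d}$, define integers $k,t\ge1$ by
\begin{equation}\label{eq:kt}
2^{-k}(1-2^{-t})\le\alpha<2^{-k}(1-2^{-t-1}).
\end{equation}
So the digits of $2\alpha$ begin with $k-1$ zeros, then $t$ ones, then a zero, and $k+t\le m$. We say that $(d,\alpha)$ has {\em level} $\ell=d-k$ and {\em height} $(\ell-1)m+t$. If $\alpha<2^{-d}$, its level and height are $0$. The height is nondecreasing in $\alpha$ and is at most $d_0m$. Put
$$\Psi_{n,d}(\alpha)=\Phi_{n,d}(\alpha)+Cm\,\big(1+\mbox{height of }(d,\alpha)\big).$$
Since $Cm\le n$, we have
\begin{equation}\label{eq:Psi}
\Psi_{n,d}(\alpha)=
\begin{cases}
Cm&\mbox{if }\ell=0,\\
O(mn)&\mbox{if }\ell=1,\\
t\binom n\ell+O(tmn^{\ell-1})&\mbox{if }\ell\ge2.
\end{cases}
\end{equation}
In particular $\Psi_{n,d}(\alpha)=O(mn^\ell)$ for $\ell\ge1$.

For $0\le\rho\le d_0m$ let $\theta_\rho=2^{-m-(d_0+1)(\rho+1)}$ and $n_\rho=C'm+d_0\rho$. We will prove the following statement by induction on $\rho$.
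\begin{quote}
$(H_\rho)$: If $\alpha\in\GG$, $(d,\alpha)$ has height at most $\rho$, and $n\ge n_\rho$, then $\log L_{n,d}(\alpha+\theta_\rho)\le\Psi_{n,d}(\alpha)$.
\end{quote}
In the step from $\rho-1$ to $\rho$ we write $\theta=\theta_{\rho-1}$ and $\beta=\theta/(2d_0)$. Note that $\log(1/\beta)=O(m)$.

\begin{dfn}[Punctured lists]
Let $S$ be a flat of codimension $j\ge1$ in $\F_2^{N+j}$. Consider the codewords of $RM(N+j,D+j-1)$ with at most $a|S|$ errors outside $S$, and count their distinct restrictions to the complement of $S$. Let $P_j^{N,D}(a)$ be the maximum of this count over $S$ and the center $f$.
\end{dfn}

\begin{lemma}[Puncturing]\label{lem:punct}
Assume $(H_{\rho-1})$. Let $D\ge2$, $D+j-1\le d_0$ and $N\ge n_{\rho-1}$. If $a\in\GG$ and $(D,a)$ has height less than $\rho$, then
$$\log P_j^{N,D}(a+\theta-j\beta)\le\Psi_{N,D}(a)+O(m).$$
\end{lemma}

We first deduce the theorem, and then prove the lemmas.

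\begin{proof}[Proof of Theorem~\ref{thm:upper}]
It is enough to prove all the statements $(H_\rho)$. Lemma~\ref{lem:coarse} with $k=d$ gives $(H_0)$. Assume $(H_{\rho-1})$. Let $(d,\alpha)$ have height exactly $\rho$, with $k,t,\ell$ as above, and write $\Psi=\Psi_{n,d}(\alpha)$. Fix $f$.

For $p\in B(f,\alpha+\theta_\rho)$, take the largest $j\in\{1,\dots,k\}$ for which some flat $S$ of codimension $j$ satisfies
$$wt_S(p+f)>2^{j-k-1}(1-\beta).$$
If there is none, put $j=0$ and $S=\F_2^n$. When $j<k$, the errors have density at most $2^{j-k}(1-\beta)$ on every hyperplane of $S$. So once $p$ is fixed outside $S$, Lemma~\ref{lem:main} applies on $S$, with $d-j$ and $k-j$ in place of $d$ and $k$.

Suppose $j\ge1$, and put $a_j=2^j\alpha-2^{j-k-1}\in\GG$. Since $2^j\theta_\rho\le\theta/2$, the number of errors outside $S$ is at most $(a_j+\theta/2+\beta)|S|\le(a_j+\theta-j\beta)|S|$. The digits of $2a_j$ arise from those of $2\alpha$ by changing the first one to a zero and deleting the first $j$ digits. In degree $d-j+1$ the remaining ones keep their levels. Hence $(d-j+1,a_j)$ has height less than $\rho$, and
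\begin{equation}\label{eq:step}
\Phi_{n-j,d-j+1}(a_j)\le\Phi_{n,d}(\alpha)-jn-\binom{n-k}{\le\ell}.
\end{equation}
There are at most $2^{j(n+1)}$ flats $S$. By Lemma~\ref{lem:punct}, the number of choices for $S$ and for $p$ outside $S$ has logarithm at most
\begin{equation}\label{eq:outside}
\Psi-\binom{n-k}{\le\ell}-Cm+O(m).
\end{equation}

{\em Case A: $j=k$.} There are $2^{\binom{n-k}{\le\ell}}$ choices for $p$ on $S$. By~\eqref{eq:outside} this case contributes at most $2^{\Psi-1}$ codewords, if $C$ is large.

{\em Case B: $1\le j<k$ and $wt_S(p+f)\le\frac342^{j-k}$.} Lemma~\ref{lem:main} with $\epsilon=1/4$ leaves $2^{O(mn^{\ell-1})}$ choices on $S$. By~\eqref{eq:outside}, each $j$ contributes at most $2^{\Psi-n/2}$.

{\em Case C: $j=0$, or $1\le j<k$ and $wt_S(p+f)>\frac342^{j-k}$.} The strict inequality in~\eqref{eq:kt} has a gap of at least $2^{-m-1}$, so $wt_S(p+f)\le2^{j-k}(1-2^{-t-1})$. Lemma~\ref{lem:main} leaves $2^{O(tmn^{\ell-1})}$ choices on $S$.

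If $j\ge1$, there are at most $(a+\theta/2)|S|$ errors outside $S$, where $a=2^j\alpha-\frac342^{j-k}$. As $a$ is a multiple of $2^{-m}$, this forces $a\ge0$. Also $a<2^{j-k-2}$, so $(d-j+1,a)$ has level at most $\ell-1$. By Lemma~\ref{lem:punct} and~\eqref{eq:Psi}, the contribution of each $j\ge0$ has logarithm at most
$$(k-1)n+Cm+O(tmn^{\ell-1}).$$
This is at most $\Psi-n$, because $\Psi\ge kn+t\binom{n-m}{\ell}+Cm$.

The total is at most $2^{\Psi-1}+O(2^{\Psi-n/2})\le2^\Psi$, which proves $(H_\rho)$.
\end{proof}

\subsection{Proof of the coarse bound: Lemma~\ref{lem:coarse}}

Write $p_h(x)=p(x+h)+p(x)$. Fix $f$. For a codeword $p$ and a tuple $\hh=(h_1,\dots,h_s)$, put
$$F_p=(-1)^{p+f},\qquad F_p^{\hh}(x)=\E_{c\in\F_2^s}F_p\Big(x+\sum_ic_ih_i\Big).$$
Say that $\hh$ {\em settles} $p$ if $\mu\{F_p^{\hh}\le0\}<2^{-d-1}$.

\begin{claim}\label{cl:settle}
Consider codewords that share the derivatives $p_{h_1},\dots,p_{h_s}$. They also share the function $(-1)^pF_p^{\hh}$, and $\hh$ settles at most one of them.
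\end{claim}

\begin{proof}
For two such codewords, $p+p'$ is invariant under every $h_i$, so $F_{p'}^{\hh}=(-1)^{p+p'}F_p^{\hh}$. If both are settled, then $wt(p+p')<2^{-d}$, so $p=p'$.
\end{proof}

\begin{claim}\label{cl:derivs}
If $\mathcal P\subseteq B(f,\frac12(1-\beta))$ and $s=\lceil2\log(1/\beta)\rceil+d+2$, then $|\mathcal P|\le2\max_h|\{p_h:p\in\mathcal P\}|^s$.
\end{claim}

\begin{proof}
For random $x$ and $\hh$, the $2^s$ points $x+\sum c_ih_i$ are uniform and pairwise independent. Since $\E F_p\ge\beta$, Chebyshev's inequality gives $\P[F_p^{\hh}(x)\le0]\le2^{-s}\beta^{-2}\le2^{-d-2}$. So a random $\hh$ settles $p$ with probability at least $1/2$, and some $\hh$ settles half of $\mathcal P$. Apply Claim~\ref{cl:settle}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coarse}]
For $k=1$ use Claim~\ref{cl:derivs} and $p_h\in RM(n,d-1)$. For $k\ge2$ the radius is at most $1/4$, so the claim applies with $s=d+4$. Each $p_h$ is within $2^{1-k}(1-\beta)$ of $f_h$, and we conclude by induction on $k$.
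\end{proof}

\subsection{Proof of the main technical lemma: Lemma~\ref{lem:main}}

For any function $e$ we have $wt(e_h)\le2wt(e)$ and $wt_H(e_h)\le wt_H(e)+wt_{H+h}(e)$. So if $k\ge2$, the derivatives $p_h$ satisfy the hypothesis of the lemma for $d-1$, $k-1$ and $f_h$. Claim~\ref{cl:derivs} with $s=d+4$ thus reduces the lemma to the case $k=1$, which we now assume.

Put $\eta=\beta^2/10$ and $\kappa=2^{-d-4}$. Given $p\in\mathcal P$ and a possibly empty tuple $\hh$, let
$$G=F_p^{\hh},\qquad\nu(h)=\E_x[G(x)G(x+h)].$$
Call a direction $h$ {\em useful} if $\eta\le\nu(h)\le(1-\kappa)\nu(0)$. The lower bound will place $p_h$ in a short list, and the upper bound will make $\E G^2$ decrease.

\begin{claim}\label{cl:useful}
If $\hh$ does not settle $p$, then at least an $\eta$ fraction of all directions are useful.
\end{claim}

\begin{proof}
The hypothesis on hyperplanes says that $\widehat{F_p}(0)\ge|\widehat{F_p}(\xi)|+\beta$ for all $\xi\ne0$. The same holds for $G$, since $\widehat G(0)=\widehat{F_p}(0)$ and $\widehat G(\xi)\in\{0,\widehat{F_p}(\xi)\}$. As $\widehat\nu=\widehat G^2$, we get
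$$\E\nu\ge10\eta,\qquad \E_h[\nu(h)1_{\xi\cdot h=1}]=\tfrac12\big(\widehat G(0)^2-\widehat G(\xi)^2\big)\ge5\eta\quad(\xi\ne0).$$

Suppose that the useful directions have measure less than $\eta$. Let $T=\{h:\nu(h)>(1-\kappa)\nu(0)\}$, which contains $0$. Since $\nu\le\nu(0)\le1$, the directions outside $T$ contribute at most $2\eta$ to each expectation above. Hence $\mu(T)\ge8\eta$, and $T$ meets every set $\{h:\xi\cdot h=1\}$ with $\xi\neq0$. So $T$ spans $\F_2^n$.

We have $\|G-G(\cdot+h)\|_2^2=2(\nu(0)-\nu(h))$. By the triangle inequality, $\nu\ge(1-4\kappa)\nu(0)\ge\eta$ on $T+T$. So every element of $(T+T)\setminus T$ is useful, and $|T+T|\le\frac98|T|$.

A classical argument of Freiman now shows that $T+T$ is a subspace. If $a=h+h'$ with $h,h'\in T$, then $T+h$ and $T+h'$ lie in $T+T$, so $|T\cap(T+a)|\ge\frac78|T|$. Thus $T+a$ and $T+a'$ intersect for all $a,a'\in T+T$, which means $a+a'\in T+T$.

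Hence $T+T=\F_2^n$, and $(\E G)^2=\E\nu\ge(1-4\kappa)\E G^2$. Since $\E G>0$, the Cauchy-Schwarz inequality gives $\mu\{G>0\}\ge1-4\kappa$. So $\hh$ settles $p$.
\end{proof}

\begin{claim}\label{cl:short}
Fix $\hh$, $h$ and the derivatives of $p$ along $\hh$. Among the codewords for which $h$ is useful, $p_h$ takes at most $Q=2^{O(\log(2/\beta)n^{d-2})}$ values.
\end{claim}

\begin{proof}
The function $J=(-1)^pG$ is fixed, by Claim~\ref{cl:settle}. Put $w(x)=J(x)J(x+h)\in[-1,1]$. Then $\E[w(-1)^{p_h}]=\nu(h)\ge\eta$. Choose a random Boolean function $f'$ with $\E(-1)^{f'(x)}=w(x)$ for every $x$. Each $p_h$ in question satisfies $\E_x(-1)^{p_h+f'}\ge\eta/2$ with probability at least $\eta/2$. Their number is therefore at most $(2/\eta)L_{n,d-1}(\frac12(1-\eta/2))$. Apply Lemma~\ref{lem:coarse}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $N_j$ be the largest size of a subset of $\mathcal P$ whose members, for some common $j$-tuple $\hh$, share their derivatives along $\hh$ and satisfy $\|F_p^{\hh}\|_2^2\le(1-\kappa/2)^j$. Then $N_0=|\mathcal P|$. Since $\|F_p^{\hh}\|_2\ge\E F_p\ge\epsilon$, we have $N_s=0$ for some $s=O(\log(2/\epsilon))$.

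Take such a subset and remove its settled member, if there is one. By Claim~\ref{cl:useful}, a single direction $h$ is useful for at least an $\eta$ fraction of the remaining members. For these, appending $h$ to $\hh$ changes the squared norm to $(\nu(0)+\nu(h))/2\le(1-\kappa/2)\nu(0)$. By Claim~\ref{cl:short} they fall into at most $Q$ classes according to $p_h$. Therefore $N_j\le1+(Q/\eta)N_{j+1}$, and $N_0\le(2Q/\eta)^s$.
\end{proof}

\subsection{Proof of the puncturing lemma: Lemma~\ref{lem:punct}}

Write $P_j=P_j^{N,D}$, $\Psi(\cdot)=\Psi_{N,D}(\cdot)$ and $d=D+j-1$. We use induction on $j$. Since $P_1=L_{N,D}$, the case $j=1$ is $(H_{\rho-1})$.

Let $j\ge2$. There are $2^j-1$ hyperplanes disjoint from $S$, and each point outside $S$ lies in $2^{j-1}$ of them. So for each codeword $p$ under consideration, one such hyperplane $H$ contains $y|S|$ errors, where
\begin{equation}\label{eq:y}
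y\le\frac{a+\theta}{2-2^{1-j}}\le\frac23(a+\theta)<\frac13.
\end{equation}
Fix $H$, at the cost of a factor $2^j$. We have $wt_H(p+f)=2^{1-j}y$. Given $p|_H$, there are at most $P_{j-1}(a+\theta-j\beta-y)$ ways to complete $p$ outside $S$.

{\em Case 1: $y\le2^{-D}-\beta$.} Then $wt_H(p+f)\le2^{-d}(1-\beta)$, and Lemma~\ref{lem:coarse} leaves $2^{O(m)}$ choices for $p|_H$. By induction this case contributes at most $2^{\Psi(a)+O(m)}$.

Otherwise $2^{-i}-\beta<y\le2^{1-i}-\beta$ for some $2\le i\le D$. Put $a'=a-2^{-i}$ and $\lambda=D-i+1\ge1$. The number $a'$ is a multiple of $2^{-m}$ and exceeds $-\theta$, so $a'\in\GG$. By induction the number of completions is at most $P_{j-1}(a'+\theta-(j-1)\beta)\le2^{\Psi(a')+O(m)}$. Let $R$ be the number of choices for $p|_H$ with this $i$. The lemma will follow once we show
\begin{equation}\label{eq:gain}
\log R+\Psi(a')\le\Psi(a)-N/2.
\end{equation}

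{\em Case 2: $a\ge2^{1-i}$.} We have $wt_H(p+f)\le2^{\lambda-d}(1-\beta)$, so $\log R\le O(mN^\lambda)$ by Lemma~\ref{lem:coarse}. The digits of $2a$ and $2a'$ first differ at a position $v\le i-1$, where $2a$ has a one and $2a'$ has a zero. At most $i-3$ zeros precede it, since otherwise $a<2^{1-i}$. So in degree $D$ its level is $\ell_v\ge\lambda+1\ge2$. All later positions of $2a'$ have level less than $\ell_v$. The height is monotone, and therefore
$$\Psi(a)-\Psi(a')\ge\binom{N-m}{\ell_v}-O(mN^{\ell_v-1}).$$
This implies~\eqref{eq:gain}.

{\em Case 3: $a<2^{1-i}$.} By~\eqref{eq:y}, $a>2^{1-i}(1-2^{-j})-\theta-2\beta$. Both $a$ and $2^{1-i}(1-2^{-j})$ are multiples of $2^{-m}$, so $a\ge2^{1-i}(1-2^{-j})$. Thus $(D,a)$ has level $\lambda$ and $t\ge j\ge2$. On the other hand $a'<2^{-i}$, so $(D,a')$ has level less than $\lambda$.

Again by~\eqref{eq:y}, $wt_H(p+f)\le\alpha^*$, where $\alpha^*=\frac{11}{16}2^{\lambda-d}\in\GG$. The pair $(d,\alpha^*)$ has level $\lambda$ and $t=1$, so its height is less than that of $(D,a)$. Hence $(H_{\rho-1})$ gives $\log R\le\Psi_{N+j-1,d}(\alpha^*)$.

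If $\lambda\ge2$, then by~\eqref{eq:Psi} the left side of~\eqref{eq:gain} is at most $\binom N\lambda+O(mN^{\lambda-1})$, whereas $\Psi(a)\ge2\binom{N-m}{\lambda}$. If $\lambda=1$, the left side is at most $d(N+j)+3Cm$. In this case $(D,a)$ has $M\ge D-2+j=d-1$, so $\Psi(a)\ge(d-1)N+2(N-m)$. Either way~\eqref{eq:gain} holds. \qed

\section{Weight distribution of Reed-Muller codes}\label{sec:weight}

From now on $d$ and $\alpha$ are fixed and $\Phi=\Phi(\alpha)$. Implied constants may depend on all fixed parameters, but never on $f$. A {\em copy} of $\Sigma$ is its image under an affine bijection. There are at most $2^{M(n+1)}$ copies. The proof of the upper bound shows where the errors of a typical codeword lie.

\begin{lemma}[Location of the errors]\label{lem:locate}
Fix $s>\alpha-\alpha_0$. For all but $O(2^{\Phi-n/2})$ codewords $p\in B(f,\alpha)$, there is a copy $\Sigma'$ with $\mu(\{p\ne f\}\setminus\Sigma')\le s$.
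\end{lemma}

\begin{proof}
Fix $m\ge d+4$ so large that $2^{-m}\le s-(\alpha-\alpha_0)$ and that rounding $\alpha$ up to $\GG$ does not change $I$. It suffices to prove the following for pairs $(d,\alpha)$ with $\alpha\in\GG$, by induction on their height $\rho$: all but $O(2^{\Phi-n/2})$ members of $B(f,\alpha+\theta_\rho)$ have errors of measure at least $\alpha_0-2^{-m}$ {\em inside} some copy of $\Sigma$. This is trivial for $\rho=0$.

Let $\rho\ge1$. Since $m$ is fixed, $\Psi=\Phi+O(1)$. So Cases B and C in the proof of Theorem~\ref{thm:upper} contribute $O(2^{\Phi-n/2})$ codewords. By~\eqref{eq:step} and~\eqref{eq:gain}, so do those codewords in Case A that meet Case 2 or Case 3 at one of the $k-1$ steps of Lemma~\ref{lem:punct}.

Every other codeword is specified by the following data:
\begin{itemize}
\item a flat $S$ of codimension $k$ on which the errors have density more than $(1-\beta)/2$, and the restriction of $p$ to $S$;
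\item the $k-1$ successive hyperplanes $H$ and the restrictions of $p$ to them, for which there are $O(1)$ choices;
\item the restriction of $p$ to the one remaining translate $S'$ of $S$. It lies in a given coset of $RM(n-k,d-k+1)$ and is within $a_k+\theta_{\rho-1}$ of $f$.
\end{itemize}
Apply the induction hypothesis on $S'$. By~\eqref{eq:step}, its exceptions account for $O(2^{\Phi-n/2})$ codewords. For the others we get a copy $\Sigma''\subseteq S'$ of the set belonging to $(d-k+1,a_k)$. In suitable coordinates $S=\{x_1=\dots=x_k=1\}$ and $S'=\{x_1=\dots=x_{k-1}=1,\,x_k=0\}$, so $S\cup\Sigma''$ is a copy of $\Sigma$. The errors inside it have measure at least $\frac12\mu(S\cup\Sigma'')-2^{-k}(\beta/2+2^{-m})\ge\alpha_0-2^{-m}$.
\end{proof}

\begin{lemma}[Decoding outside $\Sigma$]\label{lem:outside}
Fix $s<2^{-d-r}$. The codewords with $\mu(\{p\ne f\}\setminus\Sigma)\le s$ lie in $O(1)$ cosets of $U$. If $f=0$, they lie in $U$. In particular, $U$ is the set of all codewords supported in $\Sigma$.
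\end{lemma}

\begin{proof}
We use induction on $M$. For $M=0$ use Lemma~\ref{lem:coarse} and the minimum distance. For $M\ge1$ write $p=p_0+x_1p_1$, where $p_0,p_1$ do not involve $x_1$.

If $b_1=1$, then $U=x_1RM(n-1,d-1)+\tilde U$, where $\tilde U$ belongs to degree $d$ and the digits $b_2b_3\dots$. Since $2s<2^{-d-(r-1)}$, the induction hypothesis applies to $p_0$ on $\{x_1=0\}$.

If $b_1=0$, then $U=x_1\tilde U$, where $\tilde U$ belongs to degree $d-1$ and the digits $b_2b_3\dots$. The hyperplane $\{x_1=0\}$ misses $\Sigma$, and $2s<2^{-d}$. So there are $O(1)$ choices for $p_0$, and $p_0=0$ if $f=0$. Since $2s<2^{-(d-1)-r}$, the induction hypothesis applies to $p_1$ on $\{x_1=1\}$, with center $f+p_0$.
\end{proof}

\begin{lemma}[Counting standard codewords]\label{lem:count}
We have $|\St|=(1+o(1))\gamma2^\Phi$. Almost all standard codewords have weight $\alpha_0+o(1)$. The fraction of them with weight at most $\alpha$ is $\P_{u\in U}[wt(u)\le\alpha]+o(1)$.
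\end{lemma}

\begin{proof}
Let $M'=M+|I_1|$ and $q(x,y)=\sum_{i\in I_1}\pi_i(x)y_i$. Consider pairs $(\phi,u)$, where $\phi:\F_2^n\to\F_2^{M'}$ is an affine surjection and $u$ is a codeword supported in $\{\psi\circ\phi=\frac12\}$. Apply Lemma~\ref{lem:outside} to the radius $\frac12\sum_{i\in I\setminus I_1}2^{-i}$. It shows that, in coordinates beginning with the components of $\phi$, these $u$ are the sums $\sum_{i\in I\setminus I_1}\pi_ig_i$. So the number of pairs is
$$(1-o(1))\,2^{M'(n+1)+\sum_{i\in I\setminus I_1}\binom{n-i}{\le\ell_i}}=(1-o(1))\,|\Gamma|\,\gamma\,2^\Phi.$$
Each pair gives a codeword $p=q\circ\phi+u$. It is supported in a copy of $\Sigma$, so it is standard. Every standard codeword arises in this way, unless the linear parts of $x_1,\dots,x_M$ and of the $g_i$ with $i\in I_1$ are dependent. There are $o(2^\Phi)$ such exceptions.

Call a pair {\em typical} if all Fourier coefficients of the real function $p-\psi\circ\phi$ are at most $2^{-n/8}$ in absolute value. This function equals $-\frac12(-1)^p$ on the flats $\Sigma_i$ with $i\notin I_1$, and vanishes elsewhere. For random $u$, the values of $p$ on such a flat are uniform and $4$-wise independent, because $g_i$ is a random polynomial of degree at most $\ell_i$ and $\ell_i\ge2$. So the fourth powers of the Fourier coefficients of $(-1)^p$ on that flat have expected sum $O(2^{-n})$. By Markov's inequality almost all pairs are typical. For a typical pair, $wt(p)=\E\psi+o(1)=\alpha_0+o(1)$.

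We claim that a codeword which comes from a typical pair comes from exactly $|\Gamma|$ typical pairs. First, no nonzero translation $(v,w)$ preserves $\psi$. Indeed $\E_y\psi(x,y)=\frac12 1_\Sigma(x)$, and $\Sigma$ has odd size in $\F_2^M$, so $v=0$. If $i$ is the largest index with $w_i\ne0$, then translation by $(0,w)$ changes $\psi$ on $\Sigma_i$. So $w=0$ too.

Now let $(\phi,u)$ and $(\phi',u')$ be typical pairs with the same $p$. The Fourier coefficients of $\psi\circ\phi$ and $\psi\circ\phi'$ lie in $2^{-M'-1}\Z$ and differ by $o(1)$, so $\psi\circ\phi=\psi\circ\phi'$. The translations preserving this function form the kernel of the linear part of $\phi$, and also that of $\phi'$. Hence $\phi'=\sigma\circ\phi$ for some $\sigma\in\Gamma$. Conversely, each $\sigma\in\Gamma$ gives exactly one pair $(\sigma\circ\phi,u')$ with the same $p$, and this pair is typical. This proves the claim, and with it the first two assertions.

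For the last assertion, fix the first $M$ components of a random $\phi$. The other components are within total variation distance $o(1)$ of independent uniform affine functions. If they were exactly so, $p$ would be uniform in the corresponding copy of $U$, since it is a surjective linear function of these components and of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}(a)]
Choose $s$ with $\alpha-\alpha_0<s<2^{-d-r}$. By Lemmas~\ref{lem:locate} and~\ref{lem:outside}, all but $o(2^\Phi)$ members of $B(0,\alpha)$ are standard. Lemma~\ref{lem:count} counts the standard ones. Adding random constants to the $g_i$, as in Lemma~\ref{lem:lower}, shows that $\P_{u\in U}[wt(u)\le\alpha_0]\ge2^{-r}$.
\end{proof}

\section{List-decoding size of Reed-Muller codes}\label{sec:list}

For a general center $f$, Lemma~\ref{lem:locate} decodes $f$ outside a copy of $\Sigma$. We have to show that these partial decodings come from a few global codewords. We use a standard sampling estimate.

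\begin{claim}\label{cl:sample}
Let $X,Y\subseteq\F_2^n$ and let $\sigma$ be a random affine bijection. Then $|X\cap\sigma Y|$ has mean $|X|\mu(Y)$, and its variance is at most its mean.
\end{claim}

\begin{proof}
The affine group is doubly transitive, so the events $x\in\sigma Y$ have pairwise nonpositive covariances.
\end{proof}

The next lemma combines decoding with advice, as in~\cite{GKZ}, with the gluing of polynomials on hyperplanes, as in~\cite{BKSSZ}.

\begin{lemma}[Gluing]\label{lem:glue}
Fix $z\ge1$ and $\delta_0<\delta_1<2^{-d}$. All but an $o(1)$ fraction of the flats $Z$ of codimension $z$ have the following property. Every polynomial $q$ of degree at most $d$ on $Z$ with $wt_Z(q+f)\le\delta_0$ is the restriction of a member of $B(f,\delta_1)$.
\end{lemma}

\begin{proof}
A random flat is obtained by passing to a random hyperplane $z$ times. Using intermediate radii between $\delta_0$ and $\delta_1$, we may therefore assume $z=1$. Suppose that for arbitrarily large $n$ there is an $f$ for which $\Omega(2^n)$ hyperplanes $Z$ fail. Choose a witness $q_Z$ on each of them.

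Fix an integer $y$ with $2^{-y}\le2^{-d-4}(2^{-d}-\delta_0)^2$, and let $Y$ be a random linear subspace of dimension $y$. With probability at least $2^{-y-1}$, a given $Z$ is a union of cosets of $Y$. Condition on this. Call one of these cosets {\em bad} for $Z$ if $q_Z+f$ has density at least $2^{-d}$ on it. By Claim~\ref{cl:sample} and Chebyshev's inequality, the expected fraction of bad cosets is at most $2^{-d-4}$. So with probability at least $1/2$ this fraction is at most $2^{-d-3}$.

Fix a $Y$ for which this happens for $\Omega(2^n)$ failing hyperplanes. For $x\in Z$, the degree-$d$ part of the polynomial $v\mapsto q_Z(x+v)$ on $Y$ does not depend on $x$. It has $O(1)$ possible values, so we may keep $\Omega(2^n)$ hyperplanes that share it.

Let $Z,Z'$ be two of these that are not parallel. Consider a coset of $Y$ in $Z\cap Z'$ which is bad for neither. On it, $q_Z+q_{Z'}$ has degree at most $d-1$ and density less than $2^{1-d}$, so it vanishes. The other cosets form at most a $2^{-d-1}$ fraction of $Z\cap Z'$. Hence $q_Z=q_{Z'}$ on $Z\cap Z'$.

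After an affine change of variables, our hyperplanes include $Z_i=\{x_i=0\}$ for all $i\le n'$, where $n'=n-O(1)$. Every monomial of degree at most $d$ omits some $x_i$ with $i\le n'$, and its coefficient in $q_{Z_i}$ is the same for all such $i$. These coefficients define a codeword $c$ that extends every $q_{Z_i}$. By Parseval's identity, $|wt(c+f)-wt_{Z_i}(c+f)|\le1/\sqrt{n'}$ for some $i$. So $c\in B(f,\delta_1)$ for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}(b)]
Choose $s$ with $\alpha-\alpha_0<s<\min(2^{-d-r},(1-2\alpha_0)\delta')$. Put $\delta_0=2^rs$, and fix $\delta_1$ with $\delta_0<\delta_1<2^{-d}$.

Let $z$ be the smaller of $M$ and the position of the first zero digit, so that $z\le r$. The flat $Z=\{x_1=\dots=x_z=0\}$ is disjoint from $\Sigma$. Let $R$ be the complement of $\Sigma\cup Z$. Since $Z\cup R\subseteq\{x_1=\dots=x_{z-1}=0\}$, we have $\mu(R)\le\mu(Z)$.

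The list $B(f,\delta_1)$ has bounded size. So for almost every affine bijection $\sigma$, the flat $\sigma Z$ has the property in Lemma~\ref{lem:glue}, and by Claim~\ref{cl:sample}
\begin{equation}\label{eq:equi}
\mu(\{c\ne f\}\cap\sigma X)=dist(c,f)\,\mu(X)+o(1)\qquad\mbox{for all }c\in B(f,\delta_1),\ X\in\{Z,R\}.
\end{equation}
Call the resulting copies $\sigma\Sigma$ {\em good}. There are $o(2^{Mn})$ other copies. By Lemma~\ref{lem:outside}, each of them serves $O(|U|)$ codewords in Lemma~\ref{lem:locate}. Hence all but $o(2^\Phi)$ members $p$ of $B(f,\alpha)$ have errors of measure at most $s$ outside a good copy $\sigma\Sigma$.

For such a $p$ we have $wt_{\sigma Z}(p+f)\le\delta_0$. So $p$ agrees on $\sigma Z$ with some $c\in B(f,\delta_1)$. By~\eqref{eq:equi},
\begin{align*}
\mu(\{p\ne c\}\setminus\sigma\Sigma)&\le\mu(\{p\ne f\}\cap\sigma R)+\mu(\{c\ne f\}\cap\sigma R)\\
&\le s-\mu(\{c\ne f\}\cap\sigma Z)+\mu(\{c\ne f\}\cap\sigma R)\le s+o(1).
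\end{align*}
By Lemma~\ref{lem:outside}, $p+c$ is standard and vanishes outside $\sigma\Sigma$. Now~\eqref{eq:equi} gives $(1-2\alpha_0)dist(c,f)\le s+o(1)$, so $c\in B(f,\delta')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}(c)]
First let $\delta>0$, so that $A(\alpha)\sim|\St|$. Part (b) gives $L(\alpha)\le(\Lambda(\delta')+o(1))|\St|$ for every $\delta'\in(\delta,2^{-d})$.

For the lower bound fix $0\le\delta''<\delta$. Adding dummy variables shows that $L_{n,d}(\delta'')$ is nondecreasing in $n$. So for large $n$ there is an $f$ with $|B(f,\delta'')|=\Lambda(\delta'')$. The set $\St$ is invariant under affine bijections. By Lemma~\ref{lem:count} and Claim~\ref{cl:sample}, for any given function $e$, almost all $u\in\St$ satisfy
$$wt(u+e)=\alpha_0+(1-2\alpha_0)wt(e)+o(1).$$
Let $\St'$ consist of those $u$ that satisfy this for $e=c+f$ and for $e=c+c'$, for all $c,c'\in B(f,\delta'')$. Then $|\St'|\sim|\St|$, and each set $c+\St'$ lies in $B(f,\alpha)$. These sets are disjoint. Indeed, if $c\ne c'$ and $u\in\St'$, then $wt(u+c+c')\ge\alpha_0+(1-2\alpha_0)2^{-d}-o(1)$, while all members of $\St'$ have weight $\alpha_0+o(1)$. Hence $L(\alpha)\ge(\Lambda(\delta'')-o(1))|\St|$. Letting $\delta'$ and $\delta''$ tend to $\delta$ finishes this case.

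Now let $\delta=0$, that is, $\alpha=\alpha_0$. We must show that $|B(f,\alpha)|\le A(\alpha)+o(2^\Phi)$ for every $f$. Apply (b) with $\delta'<2^{-d-1}$, so that $|B(f,\delta')|\le1$. After adding a codeword to $f$, all but $o(2^\Phi)$ members of $B(f,\alpha)$ are standard.

Let $X$ be the support of $f$, and put $\Delta=2^{\lceil n/d\rceil-1}$. By McEliece's theorem~\cite{McE}, the size of the support of every codeword of $RM(n,d)$ is divisible by $\Delta$. So is $\alpha2^n$, for large $n$. If $|X|<\Delta$, it follows that $B(f,\alpha)\subseteq B(0,\alpha)$. If $|X|\ge\Delta$, then by Claim~\ref{cl:sample} almost every $u\in\St$ equals $1$ on $(\alpha_0+o(1))|X|<|X|/2$ points of $X$. For such $u$ we have $wt(u)\le dist(u,f)$. In both cases the required bound follows.
\end{proof}

\appendix
\section{Radii very close to $1/2$}\label{sec:app}

Near $1/2-2^{-n/2}$ a second family of codewords takes over, namely those that depend on fewer variables.

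\begin{lemma}\label{lem:few}
If $1\le t\le n/2$, then $\log A(\frac12(1-2^{-t}))\ge\binom{2t}{\le d}-2t-1$.
\end{lemma}

\begin{proof}
By Parseval's identity, every coset of $RM(2t,1)$ in $RM(2t,d)$ contains a polynomial of weight at most $\frac12(1-2^{-t})$. View these as polynomials in $n$ variables.
\end{proof}

Take $t=\lfloor\tau n\rfloor$. The bound in Lemma~\ref{lem:few} is $((2\tau)^d+o(1))\binom nd$. For $d\ge3$ this radius has $\Phi=(1-(1-\tau)^d+o(1))\binom nd$ and $m(\alpha)=t+d$. So the conclusion of Theorem~\ref{thm:first} fails when $\tau<1/2$ is close enough to $1/2$. We expect that the larger of the two families always gives the exponent.

\begin{conj}
Fix $d\ge3$ and $0<\tau<1/2$, and let $\alpha=\frac12(1-2^{-\lfloor\tau n\rfloor})$. Then $\log A(\alpha)$ and $\log L(\alpha)$ are both
$$\big(\max\{1-(1-\tau)^d,\ (2\tau)^d\}+o(1)\big)\binom nd.$$
\end{conj}

The lower bound follows from Lemma~\ref{lem:few} and from $A(\alpha)\ge2^{-r}|U|$. Theorem~\ref{thm:first} proves the upper bound for $\tau<c$. We have not been able to prove it for all $\tau$.

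\end{document}
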